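\documentclass[reprint,amsmath,amssymb,aps,onecolumn,pra]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Local-dimension-invariant Stabilizer Codes with a Constant Cutoff for the Distance Preservation Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stabilizer code for particles with $q$ levels can be rewritten so that its generators commute for any number of levels $p$. The known general guarantees on its distance require $p$ to exceed a cutoff that grows faster than exponentially with the distance. We show that every stabilizer code, degenerate or not, can be rewritten so that the cutoff depends on $q$ alone. For qubit codes the distance is kept at every prime $p\geq17$. For any code that does not meet the Singleton bound, a single rewriting keeps the distance at exactly those primes where a code with the required parameters exists at all. We also give a degenerate code whose standard rewriting loses distance at every odd prime.
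\end{abstract}

\maketitle

Quantum computers built from qudits, particles with more than two levels, need error-correcting codes, and most known codes were designed for qubits. The local-dimension-invariant (LDI) framework of Gunderman \cite{G20} moves codes between these settings. It replaces the check matrix of an $[[n,k,d]]_q$ stabilizer code by an integer matrix whose rows commute exactly, and which can therefore be reduced modulo any prime $p$. The difficulty lies in the distance, which is promised only for $p$ above a cutoff $p^*$. Lowering this cutoff has been the subject of several papers \cite{G21,MG,IRG}. It has been conjectured that the distance can be kept for all $p\geq q$ (see \cite{MG}), but the general bounds grow at least as fast as $(d-1)^{d-1}$.

Those bounds fix one integer matrix and estimate its minors. Here we use the freedom in choosing the matrix, a direction suggested in \cite{G21}. We obtain $p^*=13$ for all qubit codes, which proves the conjecture for qubits at all primes other than $3,5,7,11,13$. For any other $q$ we obtain a cutoff that is independent of $n$, $k$ and $d$. Both follow from a result which says that, outside the case of maximum distance separable (MDS) codes, the LDI requirement excludes no prime at which a suitable code exists.

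\section{Definitions for Qudit Stabilizer Codes}

Throughout, $p$ and $q$ are primes and $1\leq k<n$. We refer to \cite{KKKS} for background. Up to a phase, a generalized Pauli operator $\bigotimes_iX^{a_i}Z^{b_i}$ on $n$ registers of local-dimension $q$ is a vector $(a|b)\in\mathbb Z_q^{2n}$. Its weight is the number of registers with $(a_i,b_i)\neq(0,0)$. Two such operators commute when their symplectic product $(a|b)\odot(a'|b')=a\cdot b'-b\cdot a'$ is zero modulo $q$.

\begin{definition}
An $[[n,k,d]]_q$ stabilizer code is a subspace $S\subseteq\mathbb Z_q^{2n}$ of dimension $n-k$ with $S\subseteq S^\perp$, where $\perp$ refers to $\odot$, such that the least weight in $S^\perp\setminus S$ is $d$. The code is degenerate if $S$ has a nonzero element of weight below $d$.
\end{definition}

We write
\begin{equation}
r=n-k,\qquad m=d-1,\qquad s=r-2m.
\end{equation}
The quantum Singleton bound says that $s\geq0$. Codes with $s=0$ are called MDS, and they are non-degenerate \cite[Theorem 2]{RainsNB}.

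A check matrix has $r$ rows generating $S$, and two columns for each register.

\begin{definition}
A check matrix is $m$-independent at $p$ if, for every set of $m$ registers, the corresponding $2m$ columns are linearly independent modulo $p$.
\end{definition}

Equivalently, no nonzero vector of weight at most $m$ commutes with all the rows modulo $p$. This implies distance at least $m+1$, and it remains true if further commuting rows are added.

\subsection{Local-dimension-invariant Codes}

\begin{definition}
An LDI form of $S$ is an integer $r\times2n$ matrix $H$ whose rows have pairwise symplectic product zero over $\mathbb Z$ and generate $S$ modulo $q$. It preserves the distance at $p$ if its reduction modulo $p$ has rank $r$ and distance at least $d$. We write $B$ for the largest absolute value of an entry of $H$.
\end{definition}

Row operations, register swaps and single-register Fourier transforms bring any code to the canonical form $[I_r\ X_2\,|\,Z_1\ Z_2]$ \cite{G20}. The register operations are signed permutations of columns that preserve weights and symplectic products over $\mathbb Z$, so they can be undone after lifting. We may therefore take codes to be in canonical form. The prescriptive method of \cite{G20} produces an LDI form by changing only the entries of $Z_1$ strictly below the diagonal.

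For a non-degenerate code, an LDI form preserves the distance at all primes above
\begin{equation}\label{old}
B^{2m}(2m)^m\qquad\text{or}\qquad \Big(B(q-1)m\big(1+m^2(q-1)^m(m-1)^{(m-1)/2}\big)\Big)^m,
\end{equation}
by \cite{G20} and \cite{G21} respectively. For non-degenerate CSS codes this improves to $B^mm^{m/2}$ \cite{MG}. For sparse codes, Islam, Reza and Gunderman \cite{IRG} recently reported cutoffs singly exponential in $d$ for CSS qubit codes, and equal to $q$ for certain constructions. A cutoff for degenerate codes is stated in \cite{G21}, and we return to it in Section \ref{sec:deg}.

We will use all LDI forms of canonical shape. For $r\times k$ matrices $X_2,Z_2$ and an $r\times r$ matrix $W$, put
\begin{equation}\label{chart}
H=[\,I_r\ \ X_2\ |\ W-Z_2X_2^T\ \ Z_2\,].
\end{equation}
The product of the left half with the transpose of the right half is $W^T$. So, over any commutative ring, the rows commute if and only if $W$ is symmetric. We take $W$ symmetric from now on, and call the entries of $X_2$ and $Z_2$, and those of $W$ on or above the diagonal, the \emph{free entries}. Every code in canonical form has the shape \eqref{chart}. Any integers congruent modulo $q$ to its free entries give an LDI form, which has rank $r$ at every prime.

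\section{Preserving the Distance at All Primes at Once}\label{sec:all}

Let $D_p$ be the largest distance of a stabilizer code with $n$ physical and $k$ logical registers of local-dimension $p$. No LDI form can have distance above $D_p$ at $p$. We show that one form can essentially reach this limit at all primes together.

\begin{theorem}\label{optimal}
Every $[[n,k,d]]_q$ stabilizer code has an LDI form whose distance at each prime $p\neq q$ is at least $\min\{D_p,\lceil r/2\rceil\}$. If the code is not MDS, this form preserves the distance at $p$ if and only if $D_p\geq d$.
\end{theorem}

Since $D_p\leq\lfloor r/2\rfloor+1$, for odd $r$ this form is an optimal code at every $p\neq q$.

The Chinese remainder theorem handles finitely many primes, so the task is to control the infinitely many others. We use a version of the geometric sieve of Ekedahl and Poonen \cite{Ek,Po}, whose qualitative content is strong approximation for affine space with a subset of codimension two removed (see \cite{CLX}). Exposing columns one at a time while tracking the primes that divide a minor is a technique from the study of random integer matrices \cite{NP,NW}. We give a direct proof, as we need bounds that are uniform in $n$.

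In the next four lemmas $m$ is any positive integer with $s=r-2m\geq0$. Let $A$ be a set of $m$ registers. Let $A_1$ be its part among the first $r$ registers and $A_2$ its part among the last $k$. Define $M_A$ by taking, in this order, the columns of $X_2$ and of $Z_2$ indexed by $A_2$ and the columns of $W-Z_2X_2^T$ indexed by $A_1$, and then deleting the rows indexed by $A_1$. It has $u=2m-|A_1|$ columns and $u+s$ rows.

\begin{lemma}\label{reduce}
The matrix \eqref{chart} is $m$-independent at $p$ if and only if every $M_A$ has full column rank modulo $p$. Moreover, for each column of $M_A$ one can fix a set of free entries so that all earlier columns are determined, and the entries of this column are distinct unfixed free entries plus constants.
\end{lemma}

\begin{proof}
The columns of $H$ belonging to $A$ are the unit vectors indexed by $A_1$ together with the columns used to build $M_A$. Taking the quotient by these unit vectors deletes the rows in $A_1$, which gives the first claim. For a column from $X_2$ or $Z_2$, fix the earlier columns. For any other column, fix $X_2$, $Z_2$ and the entries of $W$ in earlier columns. The entries $W_{ij}$ that occur in $M_A$ have $i\notin A_1$ and $j\in A_1$, so no two of them are identified by the symmetry of $W$.
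\end{proof}

A first consequence is a form of the quantum Gilbert--Varshamov bound (compare \cite{FM,KKKS}).

\begin{lemma}\label{gv}
If $\binom nm\leq(p-1)p^s$, then $D_p\geq m+1$.
\end{lemma}

\begin{proof}
Choose the free entries uniformly in $\mathbb Z_p$. By Lemma \ref{reduce} each $M_A$ is a uniformly random matrix. It has a nonzero kernel with probability at most $\frac{p^u-1}{p-1}p^{-u-s}<\frac1{(p-1)p^s}$. The sum over the $\binom nm$ sets $A$ is less than one.
\end{proof}

\begin{lemma}\label{sieve}
Suppose $s\geq1$, and let $\Lambda,L,Q,N$ be positive integers such that
\begin{equation}
\binom nm\leq\Lambda^s,\qquad L\geq16\Lambda^2,\qquad N\geq\max\{Q,8\Lambda^5\},
\end{equation}
and $Q$ has no prime factor above $L$. Give each free entry a prescribed value in $\{0,\ldots,Q-1\}$ and add $Q\xi$ to it, where the $\xi$ are independent and uniform in $\{0,\ldots,N-1\}$. Then $B\leq kN^4$, and with probability at least $1/2$ the matrix $H$ is $m$-independent at every prime $p>L$.
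\end{lemma}

\begin{proof}
The free entries lie in $[0,N^2)$, so $B\leq kN^4$. Put $T=\binom nm$. The hypotheses give $4\leq n\leq T$ and $s+2\leq n$. A minor of $M_A$ has order at most $2m<n$, so its absolute value is at most $(n^2N^4)^n$. If it is nonzero, the number of its prime factors above $N$ is at most $n(4+2\log_2n)\leq2n^2=:\omega$.

For $p>L$, a free entry lies in a given class modulo $p$ with probability at most $\rho_p$, where $\rho_p=2/p$ if $p\leq N$ and $\rho_p=1/N$ if $p>N$.

Fix $A$ and $j$. Let $y$ be the $j$-th column of $M_A$ and $C$ the matrix of earlier columns. Condition as in Lemma \ref{reduce}, so that $C$ is fixed and $y$ has independent entries. Let $E_p$ be the event that, modulo $p$, $C$ has rank $j-1$ and $y$ lies in its column span. If $H$ fails to be $m$-independent at $p$, then $E_p$ occurs for some $A$ and $j$.

If $C$ has rank $j-1$ modulo $p$, choose $j-1$ rows on which it is invertible modulo $p$. On $E_p$ the entries of $y$ in these rows determine the residues of the others, of which there are at least $s+1$. Hence $\Pr(E_p)\leq\rho_p^{s+1}$. The primes $L<p\leq N$ therefore contribute at most
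\begin{equation}\label{medium}
\int_L^\infty(2/x)^{s+1}dx\leq2(2/L)^s.
\end{equation}

Now consider $p>N$. We may assume that $C$ has a nonzero minor $\Delta$ on some set $I$ of $j-1$ rows, since otherwise no $E_p$ occurs. (For $j=1$ take $\Delta=1$.) The primes dividing $\Delta$ contribute at most $\omega N^{-s-1}$.

For the primes not dividing $\Delta$, condition also on the entries of $y$ in $I$, and choose rows $a_0,\ldots,a_s$ outside $I$. The minor of $[C\ y]$ on the rows $I\cup\{a_i\}$ is $F_i=\pm\Delta y_{a_i}+c_i$ with $c_i$ fixed. The $F_i$ are independent, and $E_p$ requires $p$ to divide all of them. They are all zero with probability at most $N^{-s-1}$. Given any nonzero value of one $F_i$, at most $\omega$ primes remain possible. Each of these divides the other $s$ minors with probability at most $N^{-s}$. So all primes above $N$ together contribute at most
\begin{equation}\label{large}
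(\omega+1)N^{-s-1}+(s+1)\omega N^{-s}\leq(s+2)\omega N^{-s}\leq2n^3N^{-s}.
\end{equation}

There are at most $Tn\leq T^2$ pairs $(A,j)$. By \eqref{medium} and \eqref{large}, the failure probability is at most
\[
2T^2(2/L)^s+2T^5N^{-s}\leq2(2\Lambda^2/L)^s+2(\Lambda^5/N)^s\leq\tfrac12.\qedhere
\]
\end{proof}

\begin{lemma}\label{glue}
Suppose $s\geq1$ and $\binom nm\leq\Lambda^s$ for a positive integer $\Lambda$. Then any code with $n$ physical and $k$ logical registers of local-dimension $q$ has an LDI form with distance at least $\min\{D_p,m+1\}$ at every prime $p\neq q$, and with $B/k$ bounded in terms of $q$ and $\Lambda$ alone.
\end{lemma}

\begin{proof}
Let $L=\max\{q,16\Lambda^2\}$, let $Q$ be the product of the primes up to $L$, and let $N=\max\{Q,8\Lambda^5\}$. For each prime $p\leq L$ other than $q$, choose a code of distance $D_p$ in canonical form. By the Chinese remainder theorem there are free entries modulo $Q$ that give these codes at those primes and the original code at $q$. Lemma \ref{sieve} supplies an integer lift with $B\leq kN^4$ that is $m$-independent at all larger primes.
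\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
If $r\leq2$, any lift of the shape \eqref{chart} has distance at least $1=\lceil r/2\rceil$. Otherwise apply Lemma \ref{glue} with $m=\lceil r/2\rceil-1$ and $\Lambda=\binom nm$. For a code that is not MDS we have $r\geq2d-1$, so $\lceil r/2\rceil\geq d$, and the last claim follows.
\end{proof}

The exception for MDS codes is necessary.

\begin{example}
Take the $[[3,1,2]]_7$ code with rows $(1,1,1|0,0,0)$ and $(0,0,0|1,2,4)$. In any LDI form, let $a_i$ be the determinant of the two columns of register $i$. Commutation says $a_1+a_2+a_3=0$. Modulo $7$ the $a_i$ are a nonzero multiple of $(1,2,4)$, so they are distinct and nonzero. If each were a power of two up to sign, the smallest absolute value would occur twice, making two of them equal or the third zero. So an odd prime $p$ divides some $a_i$. The form is then not $1$-independent at $p$, and since MDS codes are non-degenerate it does not preserve the distance there. Yet the rows $(1,1,1|0,0,0)$ and $(0,0,0|1,1,-2)$ give a $[[3,1,2]]_p$ code for every odd $p$.
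\end{example}

\section{Constant Cutoff Bound for the Distance Promise}

From here on $m=d-1$ again. Our main result is the following.

\begin{theorem}\label{main}
Every $[[n,k,d]]_q$ stabilizer code, degenerate or not, has an LDI form that preserves the distance at all primes $p>p^*$, where
\begin{equation}
p^*=13\quad\text{if }q=2,\qquad p^*=q^{36q^2}\quad\text{for any }q.
\end{equation}
If the code is not MDS, the same form also preserves the distance at all primes $p\geq n$. If $d\geq3$, the form can be chosen with $B\leq C_qk$, where $C_q$ depends only on $q$.
\end{theorem}

The idea is that a code over a fixed local-dimension must stay some way from the Singleton bound. The resulting gap $s$ is large enough for Lemma \ref{gv} to apply once $p$ exceeds a constant. We first prove this for all $q$. The proof combines the usual argument for the Singleton bound with Plotkin's averaging, and uses the passage to a classical code as in \cite{Cleve,Ash}.

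\begin{lemma}\label{general}
Every $[[n,k,d]]_q$ stabilizer code with $d\geq3$ satisfies
\begin{equation}
\binom nm\leq q^{6r}\qquad\text{and}\qquad r<4q^2(s+2).
\end{equation}
\end{lemma}

\begin{proof}
Write $S^\perp=S\oplus V$, so that $\dim V=2k$ and all nonzero vectors of $V$ have weight at least $d$. Let $t=\lfloor m/2\rfloor\geq1$. Distinct vectors of weight at most $t$ lie in distinct cosets of $V$, so $\binom nt\leq q^{2n-2k}=q^{2r}$. Then $\binom nm\leq\binom nt^2\binom n{m-2t}\leq\binom nt^3\leq q^{6r}$.

For a set $A$ of registers, let $\mathcal S_A$ and $\mathcal N_A$ be the subspaces of $S$ and of $S^\perp$ supported in $A$. Call $A$ correctable if $\mathcal N_A=\mathcal S_A$. Subsets of correctable sets are correctable. We claim that disjoint correctable sets $A,A'$ satisfy $|A|+|A'|\leq r$.

Let $a=\dim\mathcal S_A$ and $a'=\dim\mathcal S_{A'}$. The restriction of $S$ to the complement $A^c$ has dimension $r-a$, so $\dim\mathcal N_{A^c}=2(n-|A|)-r+a$. Restricting $\mathcal N_{A^c}$ to the registers outside $A\cup A'$ has kernel $\mathcal N_{A'}=\mathcal S_{A'}$. Thus
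\[
2(n-|A|)-r+a-a'\leq2(n-|A|-|A'|),
\]
that is, $2|A'|\leq r+a'-a$. Adding the same inequality with $A$ and $A'$ exchanged proves the claim.

Put $w=\lfloor r/2\rfloor+1$, and note that $w+1\leq r+1\leq n$. Choose uniformly random disjoint sets of sizes $w$ and $r+1-w\leq w$. By the claim at least one is not correctable, and the larger is at least as likely as the smaller not to be. So at least half of all $w$-sets are not correctable. By averaging, some set $U$ of size $w+1$ has at least $(w+1)/2$ elements $i$ for which $U\setminus\{i\}$ is not correctable.

For such an $i$, the subspace $\mathcal N_{U\setminus\{i\}}$ has index at most $q^2$ in $\mathcal N_U$, and at least half of its elements lie outside $S$. A uniformly random element of $\mathcal N_U\setminus S$ therefore vanishes on register $i$ with probability at least $1/(2q^2)$. Its expected weight is at least $d$, so
\[
\frac{w+1}{4q^2}\leq w+1-d=\lfloor s/2\rfloor+1\leq\frac{s+2}2.
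\]
The lemma follows because $r<2(w+1)$.
\end{proof}

For qubits we use two known bounds. Write $d=2t+1+\sigma$ with $t\geq1$ and $\sigma\in\{0,1\}$, so that $m=2t+\sigma$. The first is the strengthened Hamming bound
\begin{equation}\label{hamming}
2^r\geq4^\sigma\sum_{j=0}^t3^j\binom{n-\sigma}j.
\end{equation}
For non-degenerate codes it is due to Yu, Lai and Oh \cite{YLO}. For all codes with $k\geq1$ it is the case $e=0$ of \cite[Theorem 2.1]{GZ}, and the case $\sigma=0$ was proved earlier in \cite{ZC}. The second is Rains's shadow bound \cite[Theorem 15]{RainsSh}, which for $k\geq1$ says that
\begin{equation}\label{shadow}
n\geq3m+\sigma,\qquad\text{or else}\qquad \sigma=0,\ \ n=3m-1,\ \ k=1.
\end{equation}

\begin{lemma}\label{qubit}
Every $[[n,k,d]]_2$ stabilizer code with $d\geq3$ satisfies $\binom nm\leq16\cdot17^s$.
\end{lemma}

\begin{proof}
In the exceptional case of \eqref{shadow}, $m$ is even and $s=m-2$. For $m=2$ the claim is $10\leq16$. For $m\geq4$ it follows from $\binom{3m-1}m\leq(27/4)^m\leq16\cdot17^{m-2}$.

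Now let $n\geq n_0:=3m+\sigma$. For fixed $d$ define
\begin{equation}
g(n)=\Big(\frac3{16}\Big)^t\binom{n-\sigma}t,\qquad s_*(n)=\lceil\log_2g(n)\rceil,\qquad \Theta(n)=\frac{16\,g(n)^4}{\binom nm}.
\end{equation}
Since $r=s+4t+2\sigma$, the last term of \eqref{hamming} gives $2^s\geq g(n)$. Hence $s\geq s_*(n)$ and $\binom nm\leq16^{s+1}/\Theta(n)$. The lemma therefore holds at length $n$ if either
\begin{equation}\label{tests}
\text{(a)}\ \ \binom nm\leq16\cdot17^{s_*(n)}\qquad\text{or}\qquad\text{(b)}\ \ \Theta(n)\geq(16/17)^{s_*(n)}.
\end{equation}
With $x=t/(n+1-\sigma)\leq1/6$ we have
\[
\frac{\Theta(n+1)}{\Theta(n)}=\frac{1-2x}{(1-x)^4}\cdot\frac{n+1-\sigma}{n+1}\geq\frac{1-2x}{(1-x)^3}\geq1.
\]
Also $s_*$ is nondecreasing. So once (b) holds at a length $n_1\geq n_0$, it holds at all greater lengths. For $3\leq d\leq16$, Table \ref{tab} gives such an $n_1$ and checks (a) for $n_0\leq n<n_1$.

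For $d=15$ and $d=16$, where $t=7$, the table shows that (b) holds already at $n_0$. We extend this to all larger $d$ by induction. Replacing $d$ by $d+2$ multiplies $g(n_0)$ by
\[
\frac98\prod_{i=1}^5\frac{6t+i}{5t+i}\quad(\sigma=0),\qquad
\frac98\cdot\frac{6t+4}{5t+4}\cdot\frac{6t+5}{5t+5}\cdot\frac{6t+7}{5t+6}\cdot\frac{6t+8}{5t+7}\cdot\frac{6t+9}{5t+8}\quad(\sigma=1).
\]
Every fraction involving $t$ increases with $t$, and both products exceed $2.62$ at $t=7$. For fixed $\sigma$, increasing $m$ by one multiplies $\binom{3m+\sigma}m$ by
\[
\frac{(3m+\sigma+1)(3m+\sigma+2)(3m+\sigma+3)}{(m+1)(2m+\sigma+1)(2m+\sigma+2)}<\frac{27}4.
\]
As $2.62^4>(27/4)^2$, neither $\Theta(n_0)$ nor $s_*(n_0)$ decreases when $d\geq15$ is replaced by $d+2$. So (b) continues to hold at $n_0$.
\end{proof}

\begin{table}[t]
\caption{The conditions \eqref{tests} for $d\leq16$. Values of $\Theta$ are rounded down and values of $(16/17)^{s_*}$ are rounded up. For $s_*=2,\ldots,8$, the quantity $16\cdot17^{s_*}$ equals $4624$, $78608$, $1336336$, $22717712$, $386201104$, $6565418768$ and $111612119056$.}
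\label{tab}
\begin{ruledtabular}
\begin{tabular}{clcccc}
$d$&$\big(n,\ s_*(n),\ \binom nm\big)$ for $n_0\leq n<n_1$&$n_1$&$s_*(n_1)$&$\Theta(n_1)$&$(16/17)^{s_*(n_1)}$\\ \hline
3&none&6&1&1.708&0.942\\
4&none&10&1&1.081&0.942\\
5&none&12&2&0.936&0.886\\
6&$(16,2,4368)$, $(17,3,6188)$&18&3&0.975&0.834\\
7&$(18,3,18564)$&19&3&0.981&0.834\\
8&$(22,4,170544)$, $(23,4,245157)$&24&4&0.858&0.785\\
9&$(24,4,735471)$&25&4&0.883&0.785\\
10&$(28,5,6906900)$, $(29,5,10015005)$&30&5&0.830&0.739\\
11&$(30,6,30045015)$&31&6&0.867&0.696\\
12&$(34,6,286097760)$, $(35,7,417225900)$&36&7&0.853&0.655\\
13&$(36,7,1251677700)$&37&7&0.899&0.655\\
14&$(40,8,12033222880)$&41&8&0.702&0.616\\
15&none&42&8&0.706&0.616\\
16&none&46&9&0.584&0.580
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{main}]
For $d=1$ any lift of the shape \eqref{chart} works. Four cases remain.

\emph{Not MDS, $d\geq3$.} Here $s\geq1$, so Lemma \ref{general} gives
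\begin{equation}
\binom nm\leq q^{24q^2(s+2)}\leq q^{36q^2(s+1)}\leq q^{72q^2s}.
\end{equation}
Apply Lemma \ref{glue} with $\Lambda=q^{72q^2}$. We obtain an LDI form with $B\leq C_qk$ that preserves the distance wherever $D_p\geq d$. By Lemma \ref{gv} this includes all $p>q^{36q^2}$. When $q=2$, by Lemmas \ref{gv} and \ref{qubit} it includes all $p\geq17$.

It also includes all $p\geq n$, because of the quantum Reed--Solomon codes \cite{GBR}. Explicitly, take distinct $\alpha_1,\ldots,\alpha_n\in\mathbb Z_p$ and $v_i=\prod_{l\neq i}(\alpha_i-\alpha_l)^{-1}$. For $0\leq j<m$, take an $X$-type row $(\alpha_i^j)_i$ and a $Z$-type row $(v_i\alpha_i^j)_i$. These commute because $\sum_iv_i\alpha_i^j=0$ for $j\leq n-2$. They are $m$-independent by the Vandermonde determinant. Extend them to $r$ independent commuting rows.

\emph{Not MDS, $d=2$.} For odd $p$ choose nonzero $a_i\in\mathbb Z_p$ with sum zero, using pairs $1,-1$ and, if $n$ is odd, one triple $1,1,-2$. The rows $(1,\ldots,1|0)$ and $(0|a_1,\ldots,a_n)$ commute and are $1$-independent. Extending them to $r$ rows shows $D_p\geq2$. By Theorem \ref{optimal} one form preserves the distance at all odd primes. This covers $p\geq n$ too, as $n\geq4$.

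\emph{MDS, $d=2$.} The check matrix has two rows, and the block $G_i$ of each register is invertible modulo $q$. Commutation says $\sum_i\det G_i\equiv0\pmod q$. Represent these determinants in $\{1,\ldots,q-1\}$. Their sum is $cq$ with $c<n$, and we subtract $q$ from $c$ of them. This gives integers $a_i\equiv\det G_i$ with $0<|a_i|<q$ and sum zero. Reduction from $SL_2(\mathbb Z)$ to $SL_2(\mathbb Z_q)$ is surjective, so we can choose $U_i\in SL_2(\mathbb Z)$ with $U_i\,\mathrm{diag}(1,a_i)\equiv G_i\pmod q$. These blocks make up an LDI form that is $1$-independent at every $p>q$.

\emph{MDS, $d\geq3$.} The code is non-degenerate, so its check matrix is $m$-independent at $q$, and $r=2m$. We recall the standard bound on the length \cite{KKKS}. Take the quotient of $\mathbb Z_q^r$ by the columns of $m-2$ registers. The other registers give $n-m+2$ planes in a four-dimensional space, any two meeting only in zero. Hence $n-m+2\leq q^2+1$. Since $n\geq2m+1$, we get $m\leq q^2-2$ and $n\leq2q^2-3$.

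Lift the free entries to $\{0,\ldots,q-1\}$, so that $B\leq kq^2$. Each $M_A$ is square, and its determinant is nonzero because it is nonzero modulo $q$. Moreover
\[
|\det M_A|\leq(2mkq^2)^{2m}\leq(4q^6)^{2q^2}\leq q^{16q^2}.
\]
So $H$ is $m$-independent at all larger primes. For $q=2$ the length bound forces $m=2$, $n=5$ and $k=1$. Then $M_A$ has order at most $3$ and entries in $\{0,\pm1\}$, so $|\det M_A|\leq6$.
\end{proof}

The form in Lemma \ref{glue} requires good codes at the small primes as input. With a larger constant, no such input is needed.

\begin{corollary}\label{random}
Let $\Lambda=272$ if $q=2$, and $\Lambda=q^{72q^2}$ otherwise. Take an $[[n,k,d]]_q$ code in canonical form that has $d\geq3$ and is not MDS. Represent each free entry in $\{0,\ldots,q-1\}$ and add $q\xi$ to it, with the $\xi$ independent and uniform in $\{0,\ldots,8\Lambda^5-1\}$. With probability at least $1/2$, the resulting LDI form preserves the distance at all primes $p>16\Lambda^2$.
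\end{corollary}

\begin{proof}
Lemmas \ref{general} and \ref{qubit} give $\binom nm\leq\Lambda^s$. Apply Lemma \ref{sieve} with $Q=q$.
\end{proof}

We close this section by comparing with earlier bounds. For a qubit code of distance five, the smaller value in \eqref{old} is $4096$ even when $B=1$, whereas Theorem \ref{main} gives $13$ at every distance. For $q>2$ and small parameters, \eqref{old} can be below $q^{36q^2}$. However, when the code is not MDS, our form preserves the distance at every prime where any LDI form does, so it inherits every valid cutoff for that code. The dependence on $q$ is also much milder away from the Singleton bound. If $d\geq3$ and $r\geq4m$, then $\binom nm\leq q^{6r}\leq q^{12s}$, and $p^*=q^{12}$ suffices.

\section{Degenerate Codes}\label{sec:deg}

Theorems \ref{optimal} and \ref{main} cover degenerate codes because at large primes the chosen form is $m$-independent, whether or not it was at $q$. The argument of \cite{G21} instead bounds the minors of a given form, and states a cutoff $p_D^*$ in terms of $B$, $q$ and $d$. Bounding minors prevents new vectors of low weight from entering $S^\perp$. It does not prevent a low-weight element of $S$ from becoming a logical operator. The next example shows that this happens for the prescriptive method, so the promise for degenerate codes cannot hold for that method with any finite cutoff.

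\begin{example}
Write the $[[5,1,3]]_2$ code in canonical form as $[I_4\ x\,|\,Y\ z]$, where $x$ and $z$ are columns. Encode its fifth qubit in the two-qubit code with stabilizer $X_5X_6$. The result is again in canonical form:
\begin{equation}
\left[\begin{array}{ccc|ccc}
I_4&0&x&Y&z&z\\
0&1&1&0&0&0
\end{array}\right].
\end{equation}
A vector commuting with the last row has equal $Z$ powers on registers $5$ and $6$. Merge these registers by adding their $X$ powers and keeping the common $Z$ power. This map has kernel generated by the last row, sends the other rows to the five-qubit generators, and preserves symplectic products with them. It therefore sends logical operators to logical operators, and it does not increase weight. So the distance is at least $3$, and by the Singleton bound this is a degenerate $[[6,1,3]]_2$ code.

The prescriptive method changes only entries strictly below the diagonal of the $5\times5$ block $Z_1$. The $Z$ columns of registers $5$ and $6$ thus remain equal, and $X_5X_6^{-1}$ commutes with all rows over $\mathbb Z$. The only combination of rows with $X$ powers $(0,0,0,0,1)$ on the first five registers is the last row, whose $X$ power on register $6$ is $+1$. For every odd prime, $X_5X_6^{-1}$ is therefore outside the stabilizer, and the distance is at most $2$.

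This code is not MDS, so by Theorem \ref{main} a different LDI form has distance $3$ at every prime $p\geq7$.
\end{example}

The choice of form also matters for non-degenerate codes. For any $p\neq q$ we may choose all free entries divisible by $p$, which gives distance one at $p$. No constant cutoff can therefore hold for all LDI forms of a code with $d\geq2$.

\section{Discussion}

We have shown that the cutoff in the distance promise need not depend on the length, dimension or distance of the code, and that it is at most $13$ for qubit codes. For degenerate codes the value $13$ uses the recent preprint \cite{GZ} through \eqref{hamming}. Theorem \ref{optimal} and the cutoff $q^{36q^2}$ do not use it.

The conjecture that $p\geq q$ always suffices remains open. For codes that are not MDS, Theorem \ref{optimal} shows that it is equivalent to a statement with no reference to LDI forms: the existence of an $[[n,k,d]]_q$ code implies that of an $[[n,k,\geq d]]_p$ code for all primes $p>q$. For qubits only $p=3,5,7,11,13$ are left. For general $q$, it would be interesting to know whether a cutoff polynomial in $q$ holds for all codes.

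Our forms have two limitations. Their entries grow only linearly in $k$, as in the prescriptive method, but the constant $C_q$ is very large. They also need not be sparse or of CSS type when the original code is, so the structured forms of \cite{MG,IRG} remain useful. Can a constant cutoff be achieved while keeping the checks of low weight?

\end{document}
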